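\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\mathsf k}
\renewcommand{\O}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\Lot}{\otimes^{\mathbb L}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\modd}{\mathrm{mod{-}}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qcoh}{qcoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
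\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Thick subcategories on singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all thick subcategories of $D^b(\coh C)$ for an integral projective curve $C$ with planar singularities, and describe them by quivers with relations. The classification is valid for no other reduced connected projective curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an integral projective curve with planar singularities over an algebraically closed field $\k$ of any characteristic. A thick subcategory $\TT\subset D^b(\coh C)$ has two evident invariants. The first is the subcategory $\WW(\TT)\subset\coh C$ generated under kernels, cokernels and extensions by the cohomology sheaves of objects of $\TT$. The second is the finite set $\Sing\TT$ of points at which some object of $\TT$ is not perfect. We prove that
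\begin{equation}\label{eq_main}
\TT=\{F\mid H^i(F)\in\WW(\TT)\text{ for all $i$, and $F$ is perfect outside }\Sing\TT\},
\end{equation}
and we determine which invariants occur (Theorem \ref{main}). In particular, the thick subcategories not containing $\Perf C$ correspond bijectively to pairs $(\cS,Z)$. Here $\cS$ is a set of pairwise $\Hom$-orthogonal sheaves with only scalar endomorphisms, and $Z$ is a set of points at each of which some member of $\cS$ is not perfect.

Next we describe these categories. Each of them is cut out by local perfectness conditions in the derived category of nilpotent representations of a quiver with relations, and all the relations come from the singular points (Theorems \ref{derived} and \ref{relations}). A node contributes the matrix relations $XY=YX=0$.

The assumptions on the curve cannot be weakened (Theorem \ref{sharp}):

\textit{On a reduced connected projective curve, \eqref{eq_main} holds for every thick subcategory if and only if the curve is irreducible and its singularities are planar.}

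For smooth $C$, Elagin and Lunts \cite{EL} proved that every finitely generated thick subcategory other than $0$ and $D^b(\coh C)$ is \emph{quiver-like}, that is, equivalent to the derived category of nilpotent representations of a quiver without relations. Elagin \cite{El} removed finite generation and extended the theory to weighted projective curves; see also \cite{HO} for elliptic curves. In all these cases the abelian category is hereditary. A complex is then the sum of its cohomology, and \eqref{eq_main} follows formally \cite{Br}. On a singular curve the global dimension is infinite, and $\TT$ need not contain the cohomology sheaves of its objects. The invariant $\Sing\TT$ is familiar from the affine case, treated by Takahashi \cite{Ta} and Stevenson \cite{St}.

Our substitute for heredity is a local statement, Theorem \ref{local}. Huneke and Wiegand \cite[Th.~3.1]{HW} showed that if two nonzero finitely generated modules over a one-dimensional hypersurface domain have torsion-free tensor product, then one of them is free. We extend this to complexes, one of which may be unbounded and have infinitely generated cohomology. This generality is what the application requires. Lengths cannot be counted in this setting, so we argue by deformation.

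Section 2 collects known facts, and Section 3 proves the local theorem. The classification is obtained in Section 4. Section 5 deals with quivers and with the remaining curves.

\section{A reminder about wide subcategories and hypersurfaces}

A \emph{curve} is a reduced connected projective scheme of dimension one over $\k$. For a closed point $x$ we write $\O_x$ for the local ring and $\k(x)$ for the skyscraper sheaf. The curve is \emph{planar} at $x$ if $\dim\m_x/\m_x^2\le2$. In this case $\O_x$ is the quotient of a regular local ring by one element. We write $H^i(F)$ for the cohomology sheaves of a complex, $H^i(C,-)$ for sheaf cohomology, and $\langle F\rangle$ for the thick subcategory generated by $F$.

A full additive subcategory of $\coh C$ is \emph{wide} if it is closed under kernels, cokernels and extensions. It is then closed under images and direct summands. A \emph{semibrick} is a set $\cS=\{S_i\}$ of isomorphism classes of coherent sheaves with $\Hom(S_i,S_j)=\delta_{ij}\cdot\k$; it may be empty or infinite. Let $\Filt\cS$ be the category of sheaves having a finite filtration with subquotients in $\cS$.

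\begin{prop}[Ringel {\cite[1.2]{Ri}}]\label{ringel}
The map $\cS\mapsto\Filt\cS$ is a bijection from semibricks to wide subcategories in which every object has finite length. The simple objects of $\Filt\cS$ are the members of $\cS$.
\end{prop}

\begin{prop}[Neeman]\label{neeman}
Let $\TT\subset\Perf C$ be thick, and let $\mathcal M$ be the class of all $M\in D(\qcoh C)$ with $\RG(P\Lot M)=0$ for every $P\in\TT$. If $P'$ is perfect and $\RG(P'\Lot M)=0$ for all $M\in\mathcal M$, then $P'\in\TT$.
\end{prop}

Indeed, $\mathcal M$ is the right orthogonal to the dual subcategory $\TT^\vee$. So $P'^\vee$ is a compact object of the localizing subcategory generated by $\TT^\vee$, and such objects lie in $\TT^\vee$ by \cite[Section 2]{N2}.

For a noetherian ring $R$ put $\Dsg(R)=D^b(\modd R)/\Perf R$.

\begin{prop}\label{hyp}
Let $B$ be a regular local ring, let $f\in B$ be a nonzero non-unit, and let $R=B/(f)$.

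(1) {\rm(\cite{Ei}, \cite{Bu})} Every maximal Cohen--Macaulay $R$-module has a $2$-periodic free resolution, and $X\simeq X[2]$ for every $X\in\Dsg(R)$.

(2) {\rm(\cite{Bu})} For $X,Y\in D^b(\modd R)$ and $n\gg0$, the map $\Hom(X,Y[n])\to\Hom_{\Dsg(R)}(X,Y[n])$ is bijective.

(3) {\rm(\cite[Main Theorem]{Ta})} If $R$ is regular on the punctured spectrum, then the only thick subcategories of $\Dsg(R)$ are $0$ and $\Dsg(R)$.
\end{prop}

In this situation every complex $P$ of $R$-modules fits into the standard exact triangle
\begin{equation}\label{eq_triangle}
P[1]\to R\Lot_BP\to P\xrightarrow{\chi}P[2].
\end{equation}
The middle map has a section in $D(B)$, so $\chi$ is zero on cohomology.

Finally, for a bounded complex $P$ and any complex $M$ over a commutative ring there is the K\"unneth map
\begin{equation}\label{eq_kunneth}
\bigoplus_{i+j=n}H^i(P)\otimes H^j(M)\to H^n(P\Lot M).
\end{equation}
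It is injective if all $\Tor_p(H^i(P),H^j(M))$ vanish for $p\ge2$, and bijective if they vanish for $p\ge1$. For $M$ bounded above this follows from the K\"unneth spectral sequence. In general one passes to the colimit over the truncations $\tau_{\le m}M$.

\section{Torsion in tensor products of complexes}

In this section we prove the following theorem.

\begin{theo}\label{local}
Let $C$ be an integral curve which is planar at $x$. Let $P\in D^b(\modd\O_x)$, and let $M$ be an arbitrary complex of $\O_x$-modules. If $P\Lot M$ has torsion-free cohomology, then all $H^i(P)$ are free or all $H^j(M)$ are flat.
\end{theo}

The first step is to make the branches smooth.

\begin{lemma}\label{split}
There is a faithfully flat local homomorphism $\O_x\to R=B/(f)$, where
$$A=\k[[\pi]],\qquad B=A[[y]],\qquad f=(y-a_1)\cdots(y-a_d),$$
and $a_1,\ldots,a_d\in\pi A$ are distinct.
\end{lemma}

\begin{proof}
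Write $\widehat\O_x=\k[[u,y]]/(f)$ with $f$ reduced. On the normalization $\k[[s]]$ of a branch, $du/ds$ and $dy/ds$ do not both vanish, since the fraction field of the branch is all of $\k((s))$. After a general linear change of coordinates, $du/ds\ne0$ on every branch. By Weierstrass preparation we may take $f$ to be a monic polynomial in $y$, congruent to $y^d$ modulo $u$. It is separable, because $\k((u))[y]/(f)$ is a product of separable extensions of $\k((u))$. Let $A$ be the integral closure of $\k[[u]]$ in the splitting field of $f$, and put $R=\widehat\O_x\otimes_{\k[[u]]}A$.
\end{proof}

We keep this notation until the end of the section. For $B$-modules, \emph{torsion} means $\pi$-power torsion. The ring $K=R[1/\pi]$ is a product of fields, so all higher $\Tor$ modules over $R$ are torsion. A finitely generated $R$-module $N$ \emph{has rank} $r$ if $N[1/\pi]\simeq K^r$. Since $R$ is Gorenstein of dimension one, every finitely generated torsion-free module embeds into a free module of finite rank with torsion-free quotient.

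Any nonzero element of $\m_x$ generates an ideal of $R$ with the same radical as $\pi R$. Hence base change to $R$ preserves torsion-freeness and takes finitely generated modules to modules with a rank. Flatness descends. So it is enough to prove Theorem \ref{local} over $R$, assuming that each $H^i(P)$ has a rank.

Let $\p$ be the prime ideal $(\pi,y)$ of $R[[t]]$. Its residue field is $\k((t))$.

\begin{defi}
Let $N$ be a finitely generated $R$-module of rank $r$. A {\rm smoothing} of $N$ is a finitely generated $R[[t]]$-module $\wt N$ such that $t$ acts injectively on $\wt N$, $\wt N/t\wt N\simeq N$, and $\wt N_\p$ is free of rank $r$ over $R[[t]]_\p$.
\end{defi}

The next lemma is close to Rego's theorem \cite{Re} that torsion-free sheaves on an integral locally planar curve deform to vector bundles. Over $R$ it has a direct proof.

\begin{lemma}\label{smoothing}
Every finitely generated $R$-module $N$ with a rank has a smoothing. If $N$ is torsion-free, it has a smoothing which is free over $A[[t]]$, and hence maximal Cohen--Macaulay over $R[[t]]$.
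\end{lemma}

\begin{proof}
Let $r$ be the rank. Suppose first that $N$ is torsion-free. Filter $N$ by the kernels of $(y-a_1)\cdots(y-a_i)$. The subquotients are free of rank $r$ over $A$. In an adapted basis, $y$ acts on $N=A^{dr}$ by a block upper triangular matrix $Y=(Y_{ij})$ with scalar diagonal blocks $a_1,\ldots,a_d$. Let $J$ have identity blocks in the positions $(i,i+1)$ and zeros elsewhere. The matrix $Y+tJ$ is triangular with the same scalar diagonal blocks, so $f(Y+tJ)=0$. Let $\wt N=A[[t]]^{dr}$, with $y$ acting by $Y+tJ$.

Modulo $\pi$ this matrix is strictly block triangular, and its blocks $Y_{i,i+1}+t$ are invertible over $\k((t))$. Hence its cokernel over $\k((t))$ has dimension $r$. This cokernel is the fibre of $\wt N$ at $\p$, so there is a surjection $R[[t]]_\p^r\to\wt N_\p$. As $\p$ is the only prime over $(\pi)\subset A[[t]]$, both sides are free of rank $dr$ over $A[[t]]_{(\pi)}$. The surjection is therefore bijective.

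In general choose an exact sequence $0\to N'\xrightarrow{\phi}R^n\to N\to0$, and a smoothing $\wt N'$ of $N'$ as above. Since $R[[t]]$ is Gorenstein, $\Ext^1(\wt N',R[[t]])=0$, so $\phi$ lifts to $\Phi\colon\wt N'\to R[[t]]^n$. Since $\wt N'_\p$ is free of rank $n-r$, there is also a map $\Psi\colon\wt N'\to R[[t]]^n$ which is injective on the fibre at $\p$. On this fibre some maximal minor of $\Phi+ct\Psi$ is a nonzero polynomial in $c$. Choose $c\in\k$ which is not a root, and let $\wt N$ be the cokernel of $\Phi+ct\Psi$. Then $\wt N_\p$ is free of rank $r$ and $\wt N/t\wt N=N$. Finally, $t$ acts injectively on $\wt N$ because $\phi$ is injective.
\end{proof}

\begin{lemma}\label{modules}
Let $N$ be a finitely generated non-free $R$-module with a rank, and let $G$ be any torsion-free $R$-module. If $N\otimes G$ is torsion-free, then $G$ is flat.
\end{lemma}

\begin{proof}
We first reduce to the vanishing of one $\Tor$ module, as in \cite{HW}. Let $T$ be the torsion of $N$, and let $\bar N=N/T$. If $\bar N$ is free, then $T$ is a nonzero direct summand of $N$, so $T\otimes G=0$. Then $\k\otimes G=0$, whence $G=\pi G$. Thus $G$ is a $K$-module, and it is flat.

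Assume that $\bar N$ is not free. The surjection $N\otimes G\to\bar N\otimes G$ has torsion kernel, so it is bijective. Choose an exact sequence $0\to\bar N\to R^n\to L\to0$ with $L$ torsion-free. Then $L$ has a rank and is not free, and hence is not perfect. The module $\Tor_1(L,G)$ is a torsion submodule of $\bar N\otimes G$, so it is zero. By periodicity $\Tor_3(L,G)=0$.

Let $\wt L$ be a smoothing of $L$ which is free over $A[[t]]$. It is locally free on the punctured spectrum of $R[[t]]$. Indeed, $\p$ is the only non-maximal prime containing $\pi$, while $R[[t]][1/\pi]$ is a product of copies of $A[[t]][1/\pi]$, over which $\wt L[1/\pi]$ is projective. Therefore a power $t^m$ kills the extension class of a free presentation of $\wt L$. This means that multiplication by $t^m$ on $\wt L$ factors through a free $R[[t]]$-module. Such a module is flat over $R$, so $t^m$ kills
$$E_j=\Tor_j^R(\wt L,G),\qquad j\ge1.$$
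The sequence $0\to\wt L\xrightarrow{t}\wt L\to L\to0$ gives an exact sequence
$$E_3\xrightarrow{t}E_3\to\Tor_3(L,G)\to E_2\xrightarrow{t}E_2.$$
Thus the nilpotent operator $t$ is surjective on $E_3$ and injective on $E_2$, so $E_2=E_3=0$. By periodicity over $R[[t]]$ all $E_j$ vanish. Hence $\Tor_j(L,G)=0$ for all $j\ge1$.

The objects $X\in D^b(\modd R)$ with $\Tor_j(X,G)=0$ for $j\gg0$ form a thick subcategory containing $R$ and $L$. By Proposition \ref{hyp}(3) it is the whole category. By periodicity, $\Tor_1(X,G)=0$ for every finitely generated torsion-free module $X$. An ideal $I\subset R$ embeds into a free module with torsion-free quotient, so $I\otimes G$ embeds into a sum of copies of $G$. The kernel of $I\otimes G\to G$ is torsion, so it vanishes. Hence $G$ is flat.
\end{proof}

To pass from modules to complexes we work over the regular ring $B$. There the cohomology modules of a complex can be deformed independently of one another.

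\begin{lemma}\label{complexes}
Let $P\in D^b(\modd R)$ be nonzero, and assume that each $H^i(P)$ has a rank. Let $M$ be a complex of $R$-modules. If $P\Lot_BM$ has torsion-free cohomology, then so does $M$.
\end{lemma}

\begin{proof}
Represent $P$ over $B$ by a bounded complex $X$ of free modules of finite rank. Let $L=[B\xrightarrow{f}B]$ be the resolution of $R$, and put
$$G=H^\bullet(L\otimes_BM)=H^\bullet(M)\oplus H^\bullet(M)[1].$$
We must show that $G$ is torsion-free.

Suppose that all $H^i(P)$ have rank zero. Then the cohomology of $X\otimes_BM$ is torsion, hence zero. By the Hopkins--Neeman theorem \cite{N1}, $\langle X\rangle$ contains all perfect complexes over $B$ with finite length cohomology, in particular the cone of $\pi\colon L\to L$. So $\pi$ acts invertibly on $G$. From now on assume that some $H^i(P)$ has positive rank; after a shift, $i=0$.

Step 1: deforming $X$. The modules of cocycles $Z^i\subset X^i$ are free, since $B$ is regular local of dimension two. So we have free resolutions
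$$0\to Z^{i-1}\to X^{i-1}\to Z^i\to H^i(P)\to0.$$
Choose smoothings $\wt H^i$ of the modules $H^i(P)$. The resolutions lift to exact sequences
$$0\to Z^{i-1}[[t]]\xrightarrow{\alpha_{i-1}}X^{i-1}[[t]]\xrightarrow{\beta_{i-1}}Z^i[[t]]\to\wt H^i\to0.$$
Indeed, any lift of the right-hand surjection is surjective by Nakayama's lemma. Its kernel reduces modulo $t$ to the original kernel, because $t$ acts injectively on $\wt H^i$. One continues to the left in the same way.

The modules $X^i[[t]]$ with the differentials $\alpha_{i+1}\beta_i$ form a complex $\wt X$ over $B[[t]]$. By construction, $\wt X/t\wt X=X$ and $H^i(\wt X)=\wt H^i$.

Step 2: the torsion submodule $T$ of $E=H^\bullet(\wt X\otimes_BM)$ satisfies $T=tT$. We first check that $t$ acts injectively on $E[1/\pi]$. As $K$ is a product of fields, $M[1/\pi]$ is a direct summand of a sum of shifts of $K$ in $D(K)$. So it is enough to see that $t$ acts injectively on $H^\bullet(\wt X/f\wt X)$. This follows from the exact sequences
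$$0\to\wt H^n\to H^n(\wt X/f\wt X)\to\wt H^{n+1}\to0.$$
Now $E/tE$ embeds into $H^\bullet(X\otimes_BM)$, which is torsion-free. So any $e\in T$ can be written as $te'$ with $e'\in E$. The image of $e'$ in $E[1/\pi]$ is killed by $t$, hence is zero. Thus $e'\in T$.

Step 3: comparing $E$ with $G$. Let $\mathfrak q=(\pi,y)\subset B[[t]]$. The cohomology modules of $\wt X_{\mathfrak q}$ are free over $R[[t]]_\p$, so they have projective dimension at most one over $B[[t]]_{\mathfrak q}$. Hence $\wt X_{\mathfrak q}$ is the sum of its shifted cohomology modules, and it has $L[[t]]_{\mathfrak q}$ as a direct summand. Clearing denominators, we get chain maps $L[[t]]\to\wt X\to L[[t]]$ whose composition is homotopic to multiplication by some $h\in B[[t]]\setminus\mathfrak q$. They induce $B[[t]]$-linear maps
$$G\otimes_BB[[t]]\xrightarrow{u}E\xrightarrow{v}G\otimes_BB[[t]],\qquad vu=h.$$
The module $G\otimes_BB[[t]]$ is the union of the modules $G_0[[t]]$ over finitely generated $G_0\subset G$. So it embeds into $G[[t]]$, and no nonzero element of it is divisible by all powers of $t$. By Step 2, $v(T)=0$.

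If the $R$-module $G$ has torsion, it contains an element $g\ne0$ killed by $\pi$ and $y$. Then $u(g)\in T$, so $hg=0$. But $hg=\bar hg$, where $\bar h\in\k[[t]]$ is the nonzero reduction of $h$ modulo $\mathfrak q$. This element of $G[[t]]$ is nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We work over $R$ and assume that some $H^i(P)$ is not free. The map $\chi$ in \eqref{eq_triangle} is zero on cohomology, so it vanishes over the product of fields $K$. Since $P\Lot_RM$ has torsion-free cohomology, $\chi\otimes M$ is zero on cohomology. Tensoring \eqref{eq_triangle} with $M$, we obtain exact sequences
$$0\to H^{n+1}(P\Lot_RM)\to H^n(P\Lot_BM)\to H^n(P\Lot_RM)\to0.$$
So $P\Lot_BM$ has torsion-free cohomology. By Lemma \ref{complexes}, all $H^j(M)$ are torsion-free.

A finitely generated torsion-free $R$-module has projective dimension at most one over $B$. Passing to filtered unions, we see that $H^j(M)$ has flat dimension at most one over $B$. So the map \eqref{eq_kunneth} over $B$ is injective. It follows that $H^i(P)\otimes_RH^j(M)$ is torsion-free for every $j$. By Lemma \ref{modules}, $H^j(M)$ is flat.
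\end{proof}

\section{Thick subcategories on curves with planar singularities}

\begin{defi}
Let $C$ be a curve. For $F\in D^b(\coh C)$ let $\Sing F$ be the set of points $x$ at which $F_x$ is not perfect. For a class of objects take the union of these sets. For a thick subcategory $\TT$ let $\WW(\TT)$ be the smallest wide subcategory containing all $H^i(F)$ with $F\in\TT$. For a wide subcategory $\WW$ and a subset $Z$ of the singular locus $\Sing C$ put
$$\DD(\WW,Z)=\{F\in D^b(\coh C)\mid H^i(F)\in\WW\text{ for all }i,\ \Sing F\subset Z\}.$$
\end{defi}

The subcategory $\DD(\WW,Z)$ is thick. Note that a torsion-free sheaf is perfect exactly where it is locally free, and that $\k(x)$ is perfect if and only if $x$ is a smooth point.

\begin{lemma}\label{wide}
Let $C$ be a curve and let $\WW\subset\coh C$ be wide.

(1) If $\k(x)$ embeds into a sheaf from $\WW$, then $\WW$ contains all coherent sheaves supported at $x$.

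(2) If $C$ is integral and $\WW\ne\coh C$, then $\WW=\Filt\cS$ for a unique semibrick $\cS$. It consists either of skyscraper sheaves or of torsion-free sheaves.
\end{lemma}

\begin{proof}
(1) If $\k(x)\subset F\in\WW$, then $\k(x)$ is the image of an endomorphism $F\to\k(x)\to F$. Now take extensions.

(2) If all sheaves in $\WW$ are torsion, or all are torsion-free, their lengths in $\WW$ are bounded by the usual length or by the rank. Then Proposition \ref{ringel} and (1) give the assertion.

Otherwise, by (1), $\WW$ contains some $\k(x)$ and a torsion-free sheaf $G\ne0$. Let $z\ne x$, and choose a nonzero function on the affine curve $C\setminus\{x\}$ vanishing at $z$. For $n\gg0$ it defines a map $\m_x^nG\to G$ in $\WW$ whose cokernel is torsion and nonzero at $z$. So $\WW$ contains all torsion sheaves. Two sheaves of equal rank are connected by maps with torsion kernels and cokernels, so one lies in $\WW$ if the other does. For any $F$, comparing $F^{\oplus\rk G}$ with $G^{\oplus\rk F}$ gives $F\in\WW$. Thus $\WW=\coh C$.
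\end{proof}

For the rest of this section $C$ is integral and has planar singularities. We begin with perfect complexes.

\begin{prop}\label{perfect}
If $\TT\subset\Perf C$ is thick, then $\TT=\DD(\WW(\TT),\emptyset)$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be as in Proposition \ref{neeman}, and put
$$\widehat\TT=\{F\in D^b(\coh C)\mid\RG(F\Lot M)=0\text{ for all }M\in\mathcal M\}.$$
This is a thick subcategory, and $\widehat\TT\cap\Perf C=\TT$. We claim that it contains the cohomology sheaves of its objects.

Call a quasi-coherent sheaf \emph{acyclic} if both its cohomology groups vanish. An acyclic sheaf has no sections, so it is torsion-free. Since $C$ is covered by two affine open sets, for every $N\in D(\qcoh C)$ there are exact sequences
$$0\to H^1(C,H^{n-1}(N))\to H^n\RG(N)\to H^0(C,H^n(N))\to0.$$
Thus $\RG(N)=0$ if and only if all $H^n(N)$ are acyclic.

Let $F\in\widehat\TT$ and $M\in\mathcal M$. The sheaves $H^n(F\Lot M)$ are acyclic, hence torsion-free. By Theorem \ref{local}, at every closed point either all $H^i(F)$ are free or all $H^j(M)$ are flat. The K\"unneth maps are defined globally, and we see that they are bijective on stalks, both for $F$ and for each $H^i(F)$. Therefore
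$$H^n(F\Lot M)\simeq\bigoplus_{i+j=n}H^i(F)\otimes H^j(M)\simeq\bigoplus_{i+j=n}H^j\bigl(H^i(F)\Lot M\bigr).$$
All the summands on the right are acyclic, so $H^i(F)\in\widehat\TT$. This proves the claim.

Applying the claim to cones of maps of sheaves, we find that $\widehat\TT\cap\coh C$ is wide. It contains $\WW(\TT)$, again by the claim. Hence $\DD(\WW(\TT),\emptyset)\subset\widehat\TT\cap\Perf C=\TT$. The opposite inclusion is obvious.
\end{proof}

\begin{lemma}\label{globalize}
Let $F,G\in D^b(\coh C)$.

(1) For $n\gg0$ the map
$$\Hom(F,G[n])\to\bigoplus_{x\in\Sing C}\Hom_{\Dsg(\O_x)}(F_x,G_x[n])$$
is bijective.

(2) For every $Z\subset\Sing C$ there is an object $F_Z\in\langle F\rangle$ which has the same set of nonzero cohomology sheaves as $F$ and satisfies $\Sing F_Z=Z\cap\Sing F$.
\end{lemma}

\begin{proof}
(1) For $n\gg0$ the sheaves $\mathcal Ext^n(F,G)$ are supported on $\Sing C$. So for large $n$ we have $\Hom(F,G[n])=\bigoplus_x\Hom(F_x,G_x[n])$. Now use Proposition \ref{hyp}(2).

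(2) By (1) and Proposition \ref{hyp}(1), for $n\gg0$ there is a map $F\to F[2n]$ which in $\Dsg(\O_x)$ is zero for $x\in Z$ and invertible for $x\notin Z$. Let $F_Z$ be its cone. For large $n$ we have $H^\bullet(F_Z)=H^\bullet(F)[2n]\oplus H^\bullet(F)[1]$.
\end{proof}

We come to the main result.

\begin{theo}\label{main}
Let $C$ be an integral projective curve with planar singularities. The maps
$$\TT\mapsto(\WW(\TT),\Sing\TT),\qquad(\WW,Z)\mapsto\DD(\WW,Z)$$
are mutually inverse, inclusion preserving bijections between thick subcategories of $D^b(\coh C)$ and pairs consisting of a wide subcategory $\WW\subset\coh C$ and a subset $Z\subset\Sing\WW$. Consequently, every thick subcategory occurs exactly once in the following list:

(1) $\DD(\coh C,Z)$, where $Z\subset\Sing C$;

(2) $\DD(\Filt\cS,Z)$, where $\cS$ is a semibrick and $Z\subset\Sing\cS$.
\end{theo}

\begin{proof}
Let $(\WW,Z)$ be a pair as in the statement. The category $\DD(\WW,Z)$ contains $F_Z$ for all $F\in\WW$, so its invariants are $\WW$ and $Z$.

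Conversely, let $\TT$ be thick, and put $\WW=\WW(\TT)$ and $Z=\Sing\TT$. A bounded complex with perfect cohomology modules is perfect, so $Z\subset\Sing\WW$. Using the objects $F_\emptyset$ for $F\in\TT$, we get $\WW(\TT\cap\Perf C)=\WW$. By Proposition \ref{perfect},
\begin{equation}\label{eq_perfpart}
\DD(\WW,\emptyset)\subset\TT.
\end{equation}

For $x\in Z$ let $\mathcal U_x\subset\Dsg(\O_x)$ consist of the direct summands of the objects $F_x$ with $F\in\TT$. We check that it is closed under cones. A map $a$ between summands of $F_x$ and $F'_x$ extends by zero to a map $F_x\to F'_x\simeq F'_x[2n]$. For $n\gg0$ the latter comes from a map $F\to F'[2n]$. The cone of this map lies in $\TT$, and its stalk has the cone of $a$ as a summand. Thus $\mathcal U_x$ is a nonzero thick subcategory, and $\mathcal U_x=\Dsg(\O_x)$ by Proposition \ref{hyp}(3).

Now let $G\in\DD(\WW,Z)$. Taking a direct sum over $x\in Z$, we find $F\in\TT$ such that $G_x$ is a summand of $F_x$ in $\Dsg(\O_x)$ for every $x$. By Lemma \ref{globalize}(1), for $n\gg0$ there are maps
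$$G\to F[2n]\to G[4n]$$
whose composition is invertible in every $\Dsg(\O_x)$. The cone of the composition lies in $\DD(\WW,\emptyset)$, hence in $\TT$ by \eqref{eq_perfpart}. In the quotient $D^b(\coh C)/\TT$ the composition is therefore both invertible and zero. So $G$ vanishes in the quotient, that is, $G\in\TT$. This proves $\TT=\DD(\WW,Z)$.

The list follows from Lemma \ref{wide} and Proposition \ref{ringel}, since $\coh C$ is not of finite length and $\Sing(\Filt\cS)=\Sing\cS$.
\end{proof}

Here are two immediate consequences.

\begin{cor}
(1) The lattice of thick subcategories of $\Perf C$ is isomorphic to the lattice of wide subcategories of $\coh C$.

(2) A perfect complex generates $\Perf C$ unless its cohomology sheaves lie in $\Filt\cS$ for some semibrick $\cS$. In particular, it generates $\Perf C$ if it has full support and one of its cohomology sheaves has torsion.
\end{cor}

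\section{Quivers with relations and the range of the classification}

Theorem \ref{main} raises two questions.

\medskip
\noindent{\bf Q1}. What replaces the quiver-like categories of \cite{EL} on a singular curve?

\medskip
\noindent{\bf Q2}. On which curves does the classification hold?

\medskip
While discussing {\bf Q1} we still assume that $C$ is integral and has planar singularities. If $F$ is a torsion-free coherent sheaf and $J$ is quasi-coherent, the sheaves $\mathcal Ext^n(F,J)$ with $n\ge1$ are supported on $\Sing C$. So the local-to-global spectral sequence gives an exact sequence of graded spaces
\begin{equation}\label{eq_localglobal}
0\to H^1(C,\mathcal Hom(F,J))[-1]\to\Ext^{\ge1}(F,J)\to\bigoplus_{x\in\Sing C}\Ext^{\ge1}_{\O_x}(F_x,J_x)\to0.
\end{equation}

\begin{theo}\label{derived}
For every wide subcategory $\WW$ the functor $D^b(\WW)\to D^b(\coh C)$ is fully faithful, with image $\DD(\WW,\Sing\WW)$. Hence $\DD(\WW,Z)$ is equivalent to the kernel of the functor
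$$D^b(\WW)\to\prod_{x\in\Sing C\setminus Z}\Dsg(\O_x).$$
\end{theo}

\begin{proof}
We may assume $\WW\ne\coh C$. By the effaceability criterion \cite[Prop.~3.1.16]{BBD}, it suffices to show that for $F,G\in\WW$ and $n\ge1$, every class in $\Ext^n(F,G)$ is killed by a monomorphism $G\to G'$ in $\WW$. The functors $\Ext^n(F,-)$ commute with filtered colimits. So it is enough to find a filtered union $J\supset G$ of sheaves from $\WW$ with $\Ext^{\ge1}(F,J)=0$. If $\WW$ consists of torsion sheaves, take the injective hull of $G$.

Let $\WW$ consist of torsion-free sheaves. Put $G_0=G$, form the universal extensions
$$0\to G_m\to G_{m+1}\to\Ext^1(F,G_m)\otimes F\to0,$$
and let $J=\bigcup G_m$. Then $J$ is torsion-free and $\Ext^1(F,J)=0$. By \eqref{eq_localglobal}, $\Ext^1(F_x,J_x)=0$ for all $x$.

Let $P_\bullet$ be a resolution of $F_x$ by free modules of finite rank, and let $P=[P_0^*\to P_1^*]$. The two cohomology modules of $P\otimes J_x$ embed into $\Hom(P_0,J_x)$ and $\Hom(P_2,J_x)$, so they are torsion-free. Apply Theorem \ref{local}. If $P$ has free cohomology, then it splits, and $F_x$ is free. Otherwise $J_x$ is flat, and $\Ext^n(F_x,J_x)=\Ext^n(F_x,\O_x)\otimes J_x$, which is zero for $n\ge1$ since $\O_x$ is Gorenstein. In both cases $\Ext^{\ge1}(F_x,J_x)=0$. By \eqref{eq_localglobal}, $\Ext^n(F,J)=0$ for $n\ge2$ as well.
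\end{proof}

It remains to describe the abelian categories $\Filt\cS$. If $\cS$ consists of skyscraper sheaves $\k(x)$, then $\Filt\cS$ is the direct sum of the categories of finite length modules over the rings $\widehat\O_x$. The torsion-free case is as follows; all representations are finite dimensional.

\begin{theo}\label{relations}
Let $\cS$ be a semibrick of torsion-free sheaves. Consider the quiver with vertex set $\cS$ which has, from $S$ to $S'$, $\dim H^1(C,\mathcal Hom(S,S'))$ uncoloured arrows and $\dim\Ext^1(S_x,S'_x)$ arrows of colour $x$ for each $x\in\Sing C$.

(1) $\Filt\cS$ is equivalent to the category of nilpotent representations $(V_S)$ of this quiver subject to relations, each of which involves arrows of a single colour. The relations of colour $x$ depend only on the $\widehat\O_x$-modules $\widehat S_x$, $S\in\cS$.

(2) Let $x$ be a node, and write $R=\widehat\O_x=\k[[u,v]]/(uv)$ and $\widehat S_x\simeq R^{a_S}\oplus(R/u\oplus R/v)^{b_S}$. Then the arrows of colour $x$ are the blocks of two endomorphisms $X,Y$ of $\bigoplus_SV_S^{\oplus b_S}$, and the relations of colour $x$ are $XY=YX=0$.
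\end{theo}

\begin{proof}
(1) Let $E$ be a minimal non-unital $A_\infty$-category with object set $\cS$, concentrated in positive degrees. Let $\nil(E)$ be the category of finite dimensional spaces $\bigoplus V_S$ equipped with an element
$$\delta\in\bigoplus_{S,S'}\Hom(V_S,V_{S'})\otimes E^1(S,S'),\qquad\sum_{n\ge2}\pm m_n(\delta,\ldots,\delta)=0,$$
which is strictly triangular in some homogeneous basis. Morphisms are the graded linear maps commuting with $\delta$. Thus $\nil(E)$ consists of the nilpotent representations of a quiver, with arrows indexed by a basis of $E^1$ and relations indexed by a basis of $E^2$. The relations are formal series in paths.

Now let $E$ be the positive degree part of a strictly unital minimal model on the spaces $\Ext^\bullet(S,S')$. Since $\cS$ is a semibrick, that model is obtained from $E$ by adjoining units. The description of iterated extensions by twisted complexes \cite[7.6, 7.7]{Ke} gives $\Filt\cS\simeq\nil(E)$, and shows that this category depends only on the $A_\infty$-isomorphism class of $E$.

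Similarly, let $E_x$ be the positive degree part of a minimal model on the spaces $\Ext^\bullet_{\widehat\O_x}(\widehat S_x,\widehat S'_x)$. Passing to completed stalks induces an $A_\infty$-functor between the minimal models. Its $n$-th component has degree $1-n$, so it restricts to $\phi_x\colon E\to E_x$. Let $U$ have the morphism spaces $H^1(C,\mathcal Hom(S,S'))$ in degree one, and zero operations. Choose a graded linear projection $p\colon E\to U$ splitting \eqref{eq_localglobal}. It is a strict $A_\infty$-functor, because all operations of $E$ take values in degrees $\ge2$. By \eqref{eq_localglobal}, the first component of
$$(p,(\phi_x))\colon E\to U\times\prod_xE_x$$
is bijective, where the product is taken over the common set of objects. So this is an $A_\infty$-isomorphism. On the right, the equation for $\delta$ splits into one equation for each $x$, involving only $E_x$.

(2) A torsion-free $R$-module is a sum of copies of $R$, $R/u$ and $R/v$. The last two occur equally often in $\widehat S_x$, since it has the same rank on both branches. Free summands do not contribute to $E_x$. From the periodic resolutions one finds that, for the modules $R/u$ and $R/v$, the space $\Ext^1$ has a basis
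$$\xi\in\Ext^1(R/u,R/v),\qquad\eta\in\Ext^1(R/v,R/u),$$
and $\Ext^2$ has the basis $\xi\eta,\eta\xi$. We may compute $E_x$ over the graded ring $\k[u,v]/(uv)$, using a homogeneous minimal model. For $m\ge1$ the space $\Ext^m$ has internal degree $-m$, which forces $m_n=0$ for $n\ne2$. For $\delta=X\otimes\xi+Y\otimes\eta$ the equation becomes $XY=YX=0$.
\end{proof}

For example, let $C$ be a rational curve with $g$ nodes and normalization $\nu$. For $S=\nu_*\O$ we have $\mathcal End(S)=\nu_*\O$, so there are no uncoloured arrows. Hence $\langle S\rangle$ is the derived category of nilpotent modules over
$$\k\langle X_1,Y_1,\ldots,X_g,Y_g\rangle/(X_iY_i,\ Y_iX_i).$$

The next corollary contains the main theorem of \cite{EL}, which is the case of smooth $C$ and finite $\cS$.

\begin{cor}
Let $\cS$ be a semibrick and $Z\subset\Sing\cS$. The category $\DD(\Filt\cS,Z)$ is quiver-like if and only if $\Sing\cS=\emptyset$.
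\end{cor}

\begin{proof}
If $\Sing\cS=\emptyset$, then $\cS$ consists of vector bundles or of skyscrapers at smooth points. There are no relations, and Theorem \ref{derived} applies.

Otherwise take a non-perfect $S\in\cS$ and a perfect complex $P=S_\emptyset$. It fits into a triangle $S[2n]\to P\to S[1]\to S[2n+1]$ with $n\ge1$. It is indecomposable, since a nontrivial summand would be a shift of $S$. The composition $P\to S[1]\to P[1-2n]$ is nonzero on cohomology. But in a quiver-like category every indecomposable object is a shifted module, and has no negative self-extensions.
\end{proof}

\subsection{Other curves}

We now answer question {\bf Q2}.

\begin{theo}\label{sharp}
For a reduced connected projective curve $C$ the following conditions are equivalent.

(1) $C$ is irreducible and has planar singularities.

(2) $\TT=\DD(\WW(\TT),\Sing\TT)$ for every thick $\TT\subset D^b(\coh C)$.
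\end{theo}

\begin{proof}
Theorem \ref{main} gives (1)$\Rightarrow$(2). Assume that (1) fails.

Case 1: $C$ is not planar at $x$. We use a construction from the theory of support varieties; compare \cite{Po}. Write $R=\O_x=B/I$, where $(B,\mathfrak n)$ is regular local and $I\subset\mathfrak n^2$. Then $\dim B\ge3$, so $\dim I/\mathfrak nI\ge2$. Choose $f\in I\setminus\mathfrak nI$ and put $R'=B/(f)$.

The minimal resolution of $\k$ over $R$ is its acyclic closure \cite[Th.~6.3.5]{Av}. It is obtained from the Koszul complex by adjoining divided power variables of degree two, indexed by a basis of $I/\mathfrak nI$, and then variables of higher degree. Over $R'$ one adjoins only the variable corresponding to $f$. It follows that the Betti numbers of $\k$ over $R$ are unbounded, and that $\Tor_2^{R'}(\k,\k)\to\Tor_2^R(\k,\k)$ is injective. Dually, $\Ext^2_R(\k,\k)\to\Ext^2_{R'}(\k,\k)$ is surjective.

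Lift the class $\chi\in\Ext^2_{R'}(\k,\k)$ from \eqref{eq_triangle} to a map $\k(x)\to\k(x)[2]$ on $C$, and let $F$ be its cone. By \eqref{eq_triangle}, $F_x$ is perfect over $R'$. The module $\k$ is not, so $\k(x)\notin\langle F\rangle$. On the other hand, $F_x$ is not perfect over $R$, as otherwise the Betti numbers of $\k$ would be eventually periodic. Hence $\Sing\langle F\rangle=\{x\}$ and $\k(x)\in\WW(\langle F\rangle)$. So (2) fails for $\langle F\rangle$.

Case 2: $C$ is reducible. Let $C_1$ be a component, with ideal sheaf $\mathcal I$ and normalization $\nu\colon\wt C_1\to C$. Let $C_2$ be the union of the other components, which is the support of $\mathcal I$, and let $x\in C_1\cap C_2$. Take an effective divisor $D$ of large degree on each component of $C_2$, consisting of smooth points of $C$ outside $C_1$. Put $\TT=\langle\O\oplus\O(D)\rangle$.

The sheaf $\m_x\mathcal I(D)$ is globally generated, so it has a section $s$ which is nonzero at all generic points of $C_2$. The cokernel of $s\colon\O\to\O(D)$ contains $\mathcal I(D)/s\O$. This sheaf has finite length and is nonzero at $x$ by Nakayama's lemma. By Lemma \ref{wide}(1), $\DD(\WW(\TT),\emptyset)$ contains the sheaf $\O_x/(c)$ for any non-zero-divisor $c\in\m_x$. Its pullback to $\wt C_1$ is a nonzero torsion sheaf. However, $\mathbb L\nu^*$ maps $\TT$ into $\langle\O_{\wt C_1}\rangle$, whose objects have locally free cohomology by Proposition \ref{ringel}. So $\O_x/(c)\notin\TT$.
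\end{proof}

In Case 2 the classification fails already for perfect complexes. The same happens at non-Gorenstein points.

\begin{prop}
If $C$ is integral and not Gorenstein at $x$, then there is a perfect complex $P$ with $\langle P\rangle\ne\DD(\WW(\langle P\rangle),\emptyset)$.
\end{prop}

\begin{proof}
Every torsion-free sheaf $N$ agrees near $\Sing C$ with an acyclic one. To see this, first twist at smooth points so that $H^0(C,N)=0$. If $H^1(C,N)\ne0$, there is a nonzero map $N\to\omega_C$. Enlarge $N$ by length one at a general smooth point so that this map does not extend. Then $h^1$ drops by one and $h^0$ remains zero. Now repeat.

Choose an acyclic $N_0$ agreeing with $\m_x$ near $\Sing C$, and a map of vector bundles $E^{-1}\to E^0$ with cokernel $N_0$. Let $N'_1$ be its kernel, and let $N_1$ be an acyclic sheaf agreeing with $N'_1$ near $\Sing C$. We have $\Ext^2(N_0,N'_1)\simeq\Ext^2(N_0,N_1)$, because both groups are computed at the singular points. So there is a complex $P'$ with $H^0(P')=N_0$ and $H^{-1}(P')=N_1$ which is isomorphic to $[E^{-1}\to E^0]$ at these points. It is perfect, and $\RG(P')=0$.

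Let $P=P'^\vee$. Then $H^1(P)_x$ contains $\Ext^1(\m_x,\O_x)=\Ext^2(\k,\O_x)$, which is nonzero by \cite[Th.~18.1]{Ma}. By Lemma \ref{wide}(1), $\O_x/(c)\in\DD(\WW(\langle P\rangle),\emptyset)$ for $0\ne c\in\m_x$. This sheaf is not in $\langle P\rangle$, since $\Ext^\bullet(P,\O)=0$ and $\Ext^1(\O_x/(c),\O)\ne0$.
\end{proof}

\begin{remark}
Theorem \ref{sharp} settles {\bf Q2} for $D^b(\coh C)$. We do not determine which integral Gorenstein curves with non-planar singularities satisfy the weaker statement of Proposition \ref{perfect}, which concerns only perfect complexes.
\end{remark}

\end{document}
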